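\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ld}{L^{\downarrow}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{Gumbel Fluctuations for Longest Decreasing Subsequences in Random Mallows Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the length of the longest decreasing subsequence (LDS) of a Mallows$(q)$ permutation of $n$ elements, throughout the range $\varepsilon\le q\le 1-n^{-1+\varepsilon}$. Equivalently, we treat the longest increasing subsequence for the parameter $1/q>1$. When $(1-q)\log^2n\to0$ the limit law is Gumbel, on an explicit scale. When $(1-q)\log^2 n$ is of order one the law is a discrete Gumbel law, and when it diverges the length concentrates on two consecutive integers. We also prove a law of large numbers with a single explicit normalization, valid whenever $q\ge\varepsilon$ and $n(1-q)\to\infty$. This answers a question of Basu and Bhatnagar.
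\end{abstract}

\section{Introduction}
A random permutation $\Pi_n$ of $[n]$ has the Mallows$(q)$ law \cite{Mal} if $\P(\Pi_n=\pi)$ is proportional to $q^{{\rm inv}(\pi)}$, where ${\rm inv}(\pi)$ counts the pairs $i<j$ with $\pi(i)>\pi(j)$. We take $q=q(n)<1$ and study the length $\Ld_n$ of a {\bf longest decreasing subsequence} (LDS) of $\Pi_n$. Reversing $\Pi_n$ replaces $q$ by $1/q$, so $\Ld_n$ also has the law of the length of a longest increasing subsequence (LIS) under Mallows$(1/q)$.

Bhatnagar and Peled \cite{BP} found the order of magnitude of $\Ld_n$. Basu and Bhatnagar \cite{BB} found its leading constant for fixed $q$, and asked for a law of large numbers when $q\to1$. We obtain this law, and also the limiting distribution. Put
\[
\delta=1-q,\qquad D=\frac{\pi}{\sqrt{\delta}},\qquad \cI_d(k)=2k\arccosh(k/d)-2\sqrt{k^2-d^2}\quad(k\ge d),
\]
and define $I$, $k_*$ and $\theta$ by
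\[
I=\log\big(n\delta^{5/6}\big),\qquad \cI_D(k_*)=I,\qquad k_*=D\cosh(\theta/2),\quad\theta>0 .
\]

\begin{maintheorem}\label{t:gumbel}
Fix $\varepsilon>0$ and suppose $n^{-1+\varepsilon}\le 1-q\le \varepsilon^{-1}(\log n)^{-2}$. There are real numbers $m_n=k_*+O(I^{0.51}/\theta)$ such that
\[
\sup_{k\in\Z}\Big|\P(\Ld_n<k)-\exp\big(-e^{-\theta(k-m_n)}\big)\Big|\to0 .
\]
\end{maintheorem}

If $(1-q)\log^2n\to0$, then $\theta\sim(12I/D)^{1/3}\to0$. In that case $\theta(\Ld_n-m_n)$ converges to the standard Gumbel law, and
\[
m_n=\frac{\pi}{\sqrt{1-q}}+(1+o(1))\Big(\frac{9\pi}{32}\Big)^{1/3}\frac{I^{2/3}}{(1-q)^{1/6}} .
\]
For instance, when $1-q=n^{-\alpha}$ with $0<\alpha<1$, the fluctuations have order $n^{\alpha/6}(\log n)^{-1/3}$. If $(1-q)\log^2n$ has a finite positive limit, so does $\theta$, and the fluctuations are discrete and of order one. Our second result covers the larger values of $1-q$, including fixed $q$.

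\begin{maintheorem}\label{t:two}
Suppose $q\ge\varepsilon$ and $(1-q)\log^2n\to\infty$. There are integers $m_n$ such that $\P(\Ld_n\in\{m_n,m_n+1\})\to1$.
\end{maintheorem}

\begin{maintheorem}\label{t:lln}
Suppose $q\ge\varepsilon$ and $n(1-q)\to\infty$. Let $k_n\ge D$ solve
\[
\cI_D(k_n)+\tfrac12k_n^2\log q^{-1}=\log n .
\]
Then $\Ld_n/k_n\to1$ in probability.
\end{maintheorem}

At its two extremes Theorem \ref{t:lln} gives the value $\pi/\sqrt{1-q}$ predicted in \cite[Remark 1.6]{BP} and the value $\sqrt{2\log n/\log q^{-1}}$ of \cite{BB}. It is also asked in \cite{BB} whether the LIS of a Mallows permutation can have a limit law that is neither Gaussian nor Tracy--Widom. Theorem \ref{t:gumbel} shows that it can, for parameters above $1$.

\subsection{Background and Related Works}
For uniform permutations the LIS has Tracy--Widom fluctuations \cite{BDJ}, and its upper tail has rate function $\cI$ \cite{Sep,DZ}. The Mallows problem was posed in \cite{BDF}. Mueller and Starr \cite{MS} proved a law of large numbers when $n(1-q)$ converges. They used Starr's limiting density \cite{Sta}, in the form \eqref{e:rho} below, together with couplings to independent points. For fixed $q<1$ the LIS is asymptotically Gaussian \cite{BB}. I know of no earlier limit law for the LDS when $n(1-q)\to\infty$.

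A density on the plane can be read as a Lorentzian metric, in which long monotone subsequences follow geodesics \cite{Bac}. For the LDS this metric has constant curvature, and a whole one-parameter family of geodesics attains the maximal length $D$. So $\Ld_n$ should be the largest of about $n\delta^{5/6}$ nearly independent variables. A Gumbel law does not follow from the exponential order of their upper tails. One needs the \emph{ratio} of the tail probabilities at $k$ and $k+t$, for $t$ of order $1/\theta$, and the model has no known exact formula. We find this ratio by conditioning on everything except a short final piece of the subsequence. That piece is flat enough for the determinantal formulas of the uniform model to apply.

Two tools adapt ideas from the solvable case. Lemma \ref{l:mart} is a version, for variable intensity, of the exponential moment identity of Rains \cite{Rai} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Its proof is related to the generator computation of Matetski, Quastel and Remenik \cite{MQR}. Formula \eqref{e:fred} is a hitting-kernel formula of the kind found in \cite{BCR,MQR}, which we derive from the kernel of Borodin and Olshanski \cite{BO}.

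\subsection*{Organization of the paper}
Section \ref{s:con} compares the Mallows process with Poisson processes. Section \ref{s:upper} proves upper tail bounds, and Section \ref{s:ratio} proves the ratio limit theorem. Theorem \ref{t:gumbel} is proved in Section \ref{s:gumbel}, and Theorems \ref{t:two} and \ref{t:lln} in Section \ref{s:sparse}. Section \ref{s:open} lists what remains open.

\section{Constructing Mallows Permutations in Continuous Time}\label{s:con}
In Sections \ref{s:con}--\ref{s:gumbel} we assume the hypothesis of Theorem \ref{t:gumbel}, and $n$ is large. Constants $c,C$ may depend on $\varepsilon$. A quantity is {\bf negligible}, written $\negl$, if it is $O(n^{-K})$ for every $K$. The hypothesis gives
\begin{equation}\label{e:scales}
I\asymp\log n,\qquad\theta\le C,\qquad I\asymp\theta^3D,\qquad \theta^{-1}\le Ce^{(1-\varepsilon)I}.
\end{equation}
Write $R=\delta^{-1/2}$, $\psi_\vartheta=2\sinh(\vartheta/2)$ and $\psi=\psi_\theta$. We fix the parameters
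\[
\omega=I^{-0.4},\quad \xi=\log\omega^{-1},\quad H=\theta^3R\omega\asymp I^{0.6},\quad h=\theta I^{-0.01},\quad\Delta=\theta I^{-0.02},\quad\beta=\log^2D .
\]
Let $A(k)=\theta k-\psi D=I+\theta(k-k_*)$. Call an integer $k$ {\bf central} if $|k-k_*|\le I^{0.52}/\theta$.

Place {\bf sites} on $(0,\infty)$ as a Poisson process of rate $1/\delta$. Independently, take Poisson times $x_1<x_2<\cdots$ of the same rate and i.i.d.\ ${\rm Geom}(\delta)$ variables $Z_i\ge1$. At time $x_i$ fill the $Z_i$-th lowest empty site, and call its height $y_i$. This is the process of Gnedin and Olshanski \cite{GO}, so we may take $\Pi_n$ to be the relative order of $y_1,\dots,y_n$ \cite[Lemma 2.1]{BB}. Let $\cM=\{(x_i,y_i)\}$. A {\bf chain} is a subset of $\cM$ whose heights decrease with time, and $\Lambda(x)$ is the length of a longest chain up to time $x$. Define
\[
N(x,y)=\#\{i:x_i\le x,\ y_i>y\},\qquad s(x,y)=\int_0^yq^{N(x,y')}\,dy' .
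\]

\begin{lemma}\label{l:rep}
Given $\cM$ up to time $x$, the images of the empty sites under $s(x,\cdot)$ form a Poisson process of rate $1/\delta$. The variables $E_i=s(x_i-,y_i)$ are i.i.d.\ standard exponentials, independent of the times. At time $x_i$ each coordinate $s$ moves to $s-\delta\min(s,E_i)$.
\end{lemma}
\begin{proof}
Induct on $i$. The site filled at time $x_i$ can be chosen by marking each empty site with probability $\delta$ and taking the lowest marked one. In the coordinate $s$ the marked sites have rate $1$. Given the lowest one, the other empty sites are Poisson with rate $q/\delta$ below it and $1/\delta$ above it. The change in $s$ restores the rate $1/\delta$.
\end{proof}

In the coordinate $s$, the configuration in a time interval is therefore a function of the pairs $(x_i,E_i)$ in that interval. It is stationary, and disjoint intervals are independent. Also, $\cM$ has conditional intensity $\lambda=R^2q^Ne^{-s}$ given its past.

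The drift of $s(\cdot,y)$ is $-(1-e^{-s})$. The corresponding differential equation has the solution $\bar s$ given by $e^{\bar s}-1=(e^y-1)e^{-x}$. Let $\rho=R^2e^{-\bar s}\partial_y\bar s$. In the coordinates $U=e^x$, $V=(e^y-1)^{-1}$, chains are increasing and
\begin{equation}\label{e:rho}
\rho\,dx\,dy=\frac{R^2\,dU\,dV}{(1+UV)^2}.
\end{equation}
We extend this measure to $(0,\infty)^2$. The {\bf label} and {\bf depth} of a point are
\[
\eta=\tfrac12\log(U/V)=x+\tfrac12\log(e^{\bar s}-1),\qquad \tau=2R\arctan\sqrt{UV}=D-\ell(\bar s),
\]
where $\ell(s)=2R\arctan\sqrt{e^s-1}$. The curves of constant label are the geodesics of length $D$.

\begin{lemma}\label{l:couple}
Let $\omega^2/2\le b\le\log^5D$ and $\chi=(1+b)\sqrt{b\delta}\,I^{0.501}$. One can couple $\cM$ with Poisson processes $\cP^-\subset\cP^+$ of intensities $e^{-\chi}\rho$ and $e^{\chi}\rho$ so that, outside a negligible event,
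\[
\cP^-\subset\cM\subset\cP^+\quad\text{and}\quad|\log(s/\bar s)|\le\chi\qquad\text{throughout }0\le x\le b .
\]
Moreover $\theta D\chi\le I^{0.505}$, and in particular $\chi=o(\Delta)$.
\end{lemma}
\begin{proof}
Let $\chi_1=c_1\sqrt{b\delta}\,I^{0.501}$ with $c_1$ small. For fixed $y$, the processes $s$ and $\delta N$ have drifts $-(1-e^{-s})$ and $e^{-s}$. Their jumps occur at rate $1/\delta$ and have size at most $\delta\max(E_i,1)$. By Bernstein's inequality, the probability that either martingale part exceeds $\chi_1$ in absolute value before time $b$ is at most
\[
4\exp\big(-c\min(\chi_1^2/(b\delta),\chi_1/\delta)\big)\le 4\exp(-cI^{1.002}).
\]
Suppose neither does. The drift of $s$ is decreasing in $s$, so $|s-\bar s|\le2\chi_1$. Hence $|\delta N-\bar N|\le(1+2b)\chi_1$, where $\bar N=\int_0^xe^{-\bar s}=-\log\partial_y\bar s$.

Apply this on a grid of mesh $\chi_1$ in $[0,b+I^2]$. The bounds extend, up to constants, between grid points: $s$ and $\bar s$ are $1$-Lipschitz in $y$, $N$ is monotone, and $\bar N$ is $b$-Lipschitz. Points above the top of the grid then arrive at rate at most $CR^2e^{-I^2}$. So outside a negligible event there are none, and the bounds extend to all $y$. We obtain $|s-\bar s|\le\chi/2$ and $|\log(q^N/\partial_y\bar s)|\le\chi/2$. These give $|\log(s/\bar s)|\le\chi$ and $|\log(\lambda/\rho)|\le\chi$. Now realize the three processes as the points of one unit Poisson process in $\mathbb R^3$ lying under the graphs of $\lambda$ and $e^{\pm\chi}\rho$.

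The last claim holds because $\theta\log^8D\le I^{0.003}$. This is clear if $I\ge\sqrt D$, and otherwise $\theta\le CD^{-1/6}$.
\end{proof}

\section{Upper Tail Estimates via a Supermartingale}\label{s:upper}
Consider a Poisson process of intensity $\rho(u,v)$ on a product of intervals. A {\bf path} is a curve that is nondecreasing in both coordinates, and its {\bf weight} $|\gamma|$ is the number of Poisson points on it. A $C^2$ function $S$ is a {\bf potential} if
\[
S_u>0,\qquad S_v>0,\qquad S_uS_v\ge\rho,\qquad S_{uv}\le0 .
\]
For a path or segment $\gamma$, let $S[\gamma]$ be the increment of $S$ along it.

\begin{lemma}\label{l:mart}
Let $S$ be a potential, $\sigma$ a horizontal or vertical segment, and $0<\vartheta\le C_0$. Let $\Xi$ be the supremum of $\vartheta|\gamma|-\psi_\vartheta S[\gamma]$ over paths starting on $\sigma$. Then for all $A$,
\[
\P(\Xi\ge A)\le C(C_0)\,(1+\vartheta^2S[\sigma])\,e^{-A}.
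\]
\end{lemma}
\begin{proof}
By symmetry and subdivision we may assume that $\sigma$ is vertical, with bottom $(u_0,v_0)$, and that $S[\sigma]\le\vartheta^{-2}$. We may also work in a compact rectangle $[u_0,u_1]\times[v_0,v_1]$. Put $z=e^\vartheta$ and $t(v)=S(u_0,v)-S(u_0,v_0)$. Start a height function at
\[
\varphi_{u_0}(v)=\big\lfloor(\psi_\vartheta/\vartheta)\min(t(v),S[\sigma])\big\rfloor .
\]
As $u$ increases, each Poisson point $(u,v)$ replaces $\varphi$ by $\max(\varphi,\varphi(v)+1)$ on $[v,v_1]$. Let $B(v)$ be an auxiliary Poisson counting process on $[v_0,v_1]$ with intensity $\sqrt z\,S_v(u,v)$. Define
\[
M=\max_v(\varphi_u(v)-B(v)),\qquad\Theta_u=e^{-\psi_\vartheta(S(u,v_0)-S(u_0,v_0))}\,\E_B[z^M].
\]
Since $(1-z^{-1})\sqrt z=\psi_\vartheta$, for every $v$ we have $\Theta_u\ge z^{\varphi_u(v)}e^{-\psi_\vartheta(S(u,v)-S(u_0,v_0))}$. Hence $e^{\Xi}\le z\sup_u\Theta_u$. At $u=u_0$, the process $e^{\psi_\vartheta t(v)-\vartheta B(v)}$ is a martingale with second moment $e^{O(\vartheta^2t(v))}$, so $\Theta_{u_0}\le C$ by Doob's inequality. It remains to show that $\Theta$ is a supermartingale.

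Let $\mathcal A$ be the set where the maximum $M$ is attained, with infimum $Y'$ and supremum $Y$. A Poisson point at height $v$ raises $M$ by one if $v\in\mathcal A$, and otherwise leaves it unchanged. For almost every $v$, adding a point of $B$ at $v$ makes $Y=v$ exactly when $v\in\mathcal A$, and in that case $M$ does not change. So by the Mecke formula \cite[Theorem 4.1]{LP}, the jumps of $\varphi$ contribute to the drift of $\E_B[z^M]$ the amount
\[
(z-1)\E_B\Big[z^M\!\int_{\mathcal A}\rho(u,v)\,dv\Big]=(z-1)\E_B\Big[z^M\frac{\rho}{\sqrt z\,S_v}(u,Y);\,Y<v_1\Big]\le\psi_\vartheta\E_B[z^MS_u(u,Y)].
\]
Adding a point of $B$ at $v$ lowers $M$ by one if $v<Y'$, and leaves it unchanged if $v>Y'$. So the change in the intensity of $B$ contributes
\[
-(1-z^{-1})\sqrt z\,\E_B\Big[z^M\!\int_{v_0}^{Y'}S_{uv}\,dv\Big]=-\psi_\vartheta\E_B\big[z^M(S_u(u,Y')-S_u(u,v_0))\big].
\]
The prefactor in $\Theta$ cancels the term at $v_0$. What remains is a positive multiple of $\E_B[z^M(S_u(u,Y)-S_u(u,Y'))]$. This is at most $0$, because $Y'\le Y$ and $S_{uv}\le0$.
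\end{proof}

We apply this to $\cP^+$ in the coordinates $(U,V)$. Let $g(w)=1/(2\cosh(\max(w,0)/2))$, and for real $p$ put
\[
S^p=R\int_0^{\log UV}\sqrt{g(w)^2+p^2}\,dw+2Rp\,\eta .
\]
Then $S^p_US^p_V=R^2g(\log UV)^2/(UV)\ge R^2(1+UV)^{-2}$, and $S^p_{UV}\le0$ because $g$ is nonincreasing. So $e^{\chi/2}S^p$ is a potential for $\cP^+$. For $UV\ge1$ we have
\begin{equation}\label{e:Sp}
S^0=\tau-D/2,\qquad S^p-S^0\le 2Rp^2\sqrt{UV}+2Rp\,\eta .
\end{equation}
For $p>0$ the function $S^p-S^0$ is decreasing in $V$. The reflection $(U,V)\mapsto(1/U,1/V)$ preserves \eqref{e:rho} and reverses paths. Hence Lemma \ref{l:mart} also applies to paths \emph{ending} on a segment, with $\tilde S^p(U,V)=S^p(1/U,1/V)$. Note that $S^0+\tilde S^0=O(R|\log UV|^3)$.

Fix $\beta\le b\le\log^5D$ and let $\Delta_0=\theta/I$. Join the points $(e^{j\Delta_0},e^{-j\Delta_0})$, $j\in\Z$, by a staircase of horizontal and vertical {\bf steps}. A {\bf route} $\gamma$ is a path from $(0,0)$ to $(\infty,\infty)$ with a marked point $P$ on the staircase such that $-1\le\eta(P)\le b+1$. We write $\eta(\gamma)=\eta(P)$. Every chain in the time interval $[0,b]$ lies on a route whose label is within $1$ of the time span of the chain.

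Say that a label is {\bf near $x$} if it is within $3h$ of $x-\xi$. Let $W_x$ and $W^-_x$ be the segments of the lines $U=e^x$ and $U=e^{x-2\xi}$ on which the label is near $x$. On these segments $\sqrt{UV}$ is $\omega^{-1}e^{O(h)}$ and $\omega e^{O(h)}$ respectively. Given $k$, call $x$ {\bf irregular} if some route $\gamma$ of weight at least $k$ has a point $Q$ on one of the two lines such that
\[
|\eta(Q)-\eta(\gamma)|\ge\Delta,\qquad\text{and at least one of }\eta(Q),\eta(\gamma)\text{ is near }x .
\]
Finally, let $Y_x$ be the supremum of $\theta|\gamma|-\psi\tau(Q)$ over initial portions $\gamma$ of routes, ending at a point $Q\in W_x$.

\begin{lemma}\label{l:upper}
\begin{enumerate}
\item[(a)] If $A(k)\le3I$, the probability that some route has weight at least $k$ is at most $\theta^{-1}e^{-A(k)+I^{0.51}}$.
\item[(b)] If $A\le3I$, then $\P(Y_x\ge A)\le e^{-A+I^{0.51}}$.
\item[(c)] If $k$ is central, then $\P(x\text{ is irregular})\le e^{-A(k)-I^{0.55}}$.
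\end{enumerate}
\end{lemma}
\begin{proof}
Each step $\sigma$ has $S^p[\sigma]=O(\theta^{-2})$ for $|p|\le1$. Take a route with marked point $P\in\sigma$, and let $\gamma$ be its portion up to a later point $Q$ with $UV\ge1$. Apply Lemma \ref{l:mart} backwards from $\sigma$ with $\tilde S^0$, and forwards with $S^p$. Put $\Gamma=(S^p-S^0)(Q)-(S^p-S^0)(P)$. If $\Gamma\le0$, we get
\begin{equation}\label{e:master}
\theta|\gamma|\le\tilde\Xi_\sigma+\Xi^p_\sigma+\psi\tau(Q)+\psi\Gamma+O(I^{0.505}).
\end{equation}
The error term bounds $\theta D\chi+\theta R\Delta_0^3$. The variables $\tilde\Xi_\sigma$ and $\Xi^p_\sigma$ are independent, with tails at most $Ce^{-A}$. Taking $p=0$ and summing over the at most $I^C/\theta$ steps proves (a).

For (c) it suffices, by reflection, to treat the line $U=e^x$. The conditions on $Q$ force it to come after $P$, with $UV\ge1$. Let $\zeta=\eta(Q)-\eta(P)$, and choose $|p|=\omega\Delta/20$ with $p\zeta<0$. We claim that
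\begin{equation}\label{e:gain}
\Gamma\le-R|p|\min(|\zeta|,1).
\end{equation}
If $\sqrt{UV}\le4/\omega$ at $Q$, this follows from \eqref{e:Sp} and $|\zeta|\ge\Delta$. Otherwise $\eta(P)$ is near $x$ and $p>0$. Monotonicity in $V$ then reduces the claim to the point of the line with $\sqrt{UV}=4/\omega$, where $|\zeta|\ge1$.

Cut the part of the line with $UV\ge1$ into at most $CD$ cells of $S^0$-length at most $\theta^{-2}$, all but one of exactly that length. Bound the route after $Q$ by Lemma \ref{l:mart}, started from the cell containing $Q$. This adds a third variable with tail $Ce^{-A}$. It is independent of the first two if these are computed from the points to the left of the line. So a given step and cell contribute at most
\[
\exp\big(-A(k)+O(I^{0.505})-c\theta R|p|\min(|\zeta|,1)\big),
\]
where $|\zeta|\ge\Delta$ is the smallest value that the pair allows. One of the two labels is near $x$, so for $j\Delta\le1$ at most $jI^C$ pairs allow $|\zeta|\le j\Delta$. Since $\theta R|p|\Delta\asymp I^{0.56}$, these pairs contribute at most $e^{-A(k)-cI^{0.56}}$ in total. The same bound holds for the other pairs: there are at most $D^C$ of them, and $\theta R|p|\asymp I^{0.58}/\theta\ge c\max(I^{0.58},D^{1/3})$.

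For (b), use \eqref{e:master} with $p=0$ for the $O(I)$ steps whose labels come within $4h$ of $x-\xi$. For the other steps use \eqref{e:gain}, and sum as above.
\end{proof}

Let $\hat B_x$ be the event that $x$ is regular and some route of weight at least $k$ meets the line $U=e^x$ at a label in $[x-\xi-\Delta,\,x-\xi+h+\Delta]$.

\begin{lemma}\label{l:pair}
If $k$ is central and $x'\ge x+h+10\Delta$, then $\P(\hat B_x\cap\hat B_{x'})\le e^{-(2-o(1))I}$.
\end{lemma}
\begin{proof}
Let $\gamma$ witness $\hat B_x$, meeting $W_x$ at $Q$. By regularity it meets $W_x^-$ at a point $Q_-$. The labels of $Q_-$, $\gamma$ and $Q$ are all within $3\Delta$ of $[x-\xi,x-\xi+h]$. Call the portion from $Q_-$ to $Q$ the middle of $\gamma$. Define $\gamma'$, $Q'$ and $Q_-'$ in the same way for $x'$.

The two middles share no Poisson point. If they did, exchanging the portions after that point would give two routes, one of which has weight at least $k$. This route contains both $Q_-$ and $Q'$, or both $Q'_-$ and $Q$. Regularity would put the labels of those two points within $2\Delta$ of each other, whereas they differ by at least $6\Delta$.

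Fix a large $K$. Apply Lemma \ref{l:mart} with $\vartheta=K\theta$, starting from $W_x$. Outside an event of probability $I^Ce^{-3I}$, the portion $\gamma_+$ of $\gamma$ after $Q$ satisfies
\[
\theta|\gamma_+|\le\psi(D-\tau(Q))+3I/K+O_K(H).
\]
The corresponding bounds hold for the other three end portions. Then each middle has $\theta$ times its weight at least $\psi$ times its increment of $\tau$, plus $(1-7/K)I$.

The existence of such a path from $W^-_x$ to $W_x$, through one of the $O(I)$ steps with a label near $x$, is an increasing event. By the argument for \eqref{e:master} with $p=0$, its probability is at most $e^{-(1-8/K)I}$. The BK inequality for Poisson processes \cite{vdB} states that two increasing events are witnessed by disjoint sets of points with probability at most the product of their probabilities. Apply it, and let $K\to\infty$.
\end{proof}

\section{A Ratio Limit Theorem for the Upper Tail}\label{s:ratio}
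Let $\cW=[s_-,s_+]$, where $e^{s_-}-1=\omega^2$ and $e^{s_+}-1=\omega^2e^{2h}$. For $x\ge\beta$, let $B_x(k)$ be the event that there are a chain of length $k$ within the times $[x-\beta,x+\beta]$ and a height $y$ with $s(x,y)\in\cW$, such that the chain lies at or above $y$ before time $x$ and at or below $y$ afterwards. Its probability $a(k)$ does not depend on $x$. The aim of this section is the following.

\begin{proposition}\label{p:ratio}
Fix $K$. Uniformly in central $k$ and integers $|t|\le K/\theta$,
\[
a(k+t)=(1+o(1))\,e^{-\theta t}a(k).
\]
\end{proposition}

We first recall some facts about the homogeneous model. The Bessel functions satisfy $J_j(d)=\frac1{2\pi}\int_{-\pi}^\pi e^{d\sinh(\alpha+\mathrm i\phi)-j(\alpha+\mathrm i\phi)}d\phi$. Taking absolute values gives
\begin{equation}\label{e:bes}
|J_j(d)|\le C(d\alpha)^{-1/2}e^{d\sinh\alpha-j\alpha}\qquad(j\in\Z,\ \alpha>0).
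\end{equation}
Laplace's method gives Debye's formula, uniformly for $\alpha\le C$ and $d\alpha^3\to\infty$:
\begin{equation}\label{e:debye}
J_j(d)=(1+o(1))(2\pi d\sinh\alpha)^{-1/2}e^{-\cI_d(j)/2}\qquad(j=d\cosh\alpha).
\end{equation}
Let $\lambda(m)$ be the Robinson--Schensted shape of a unit Poisson process in $[0,m]\times[0,1]$, so that $\lambda_1(m)$ is the length of its LIS. Put
\[
\Psi_m(j)=m^{j/2}J_j(2\sqrt m),\qquad\Phi_m(j)=m^{-j/2}J_j(2\sqrt m),\qquad \mathsf T_{m,m'}(i,j)=\frac{(m'-m)^{j-i}}{(j-i)!}\mathbf 1_{j\ge i}.
\]
By \cite[Theorems 2.3 and 3.3]{BO}, the sets $\{\lambda_r(m)-r+1:r\ge1\}$ form a determinantal process. After a conjugation its kernel is
\begin{equation}\label{e:kernel}
\mathsf K(m,i;m',j)=\sum_{r\ge0}\Phi_m(i+r)\Psi_{m'}(j+r)-\mathbf 1_{m<m'}\mathsf T_{m,m'}(i,j).
\end{equation}
The generating function of the Bessel functions gives $\Psi_m\mathsf T_{m,m'}=\Psi_{m'}$ and $\mathsf T_{m,m'}\Phi_{m'}=\Phi_m$.

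\begin{lemma}\label{l:lower}
For central $k$ we have $a(k)\ge e^{-A(k)-I^{0.51}}$.
\end{lemma}
\begin{proof}
At a single time the kernel is conjugate to a symmetric one. Hence, with $d=2\sqrt m$,
\[
\P(\lambda_1(m)\ge j)\ge1-\exp\Big(-\sum_{r\ge0}(r+1)J_{j+r}(d)^2\Big).
\]
Suppose $j=d\cosh\alpha$ with $\alpha\sim\theta/2$ and $c H\le\theta^3d\le CI$. By \eqref{e:debye}, the terms with $r\le1/\theta$ show that this probability is at least $cI^{-1}e^{-\cI_d(j)}$.

Take $x=\beta$, $b=2\beta$ and $\eta_0=x-\xi+h/2$. In the coordinates $U=e^{\eta_0}\tan u$, $V=e^{-\eta_0}\tan v$, the measure \eqref{e:rho} is $R^2\sec^2(u-v)\,du\,dv$. So $\cP^-$ contains a homogeneous process of intensity $e^{-\chi}R^2$. Let $(u_0,u_0)$ be the point with time $x$ and label $\eta_0$. The squares $[1/D,u_0]^2$ and $[u_0,\pi/2-1/D]^2$ lie within the times $[0,b]$. Their parameters $d_1,d_2$ have sum $D-O(1+D\chi)$.

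Require increasing subsequences of lengths $k_i=\lceil kd_i/(d_1+d_2)\rceil$ in the two squares. Outside a negligible event, this implies $B_x(k)$. Finally,
\[
\cI_{d_1}(k_1)+\cI_{d_2}(k_2)=\cI_D(k)+O(I^{0.505})=A(k)+O(I^{0.505}).\qedhere
\]
\end{proof}

The next proposition treats the final piece of the chain, for arbitrary boundary data. Let $f$ be an integer-valued function on a nonempty finite subset of $\cW$, and define
\[
p_f(t)=\P\big(\Lambda(s)\ge f(s)+t\text{ for some }s\big),\qquad X=\min_s\big(\theta f(s)-\psi\ell(s)\big).
\]

\begin{proposition}\label{p:corner}
Fix $K\ge1$ and $\kappa>0$. There is $c>0$ such that, for large $n$, all $f$ and all integers $|t|\le K/\theta$,
\[
|p_f(t)-e^{-\theta t}p_f(0)|\le\kappa\,p_f(0)+e^{-X-cH}+\negl .
\]
\end{proposition}
\begin{proof}
Use Lemma \ref{l:couple} with $b=s_+$, so that $R\omega\chi\le CI^{-0.29}$. Let $\Lambda^+$ and $p^+_f$ refer to $\cP^+$ in place of $\cM$. In the coordinates $U'=U-1$, $V'=V/(1+V)$ the measure \eqref{e:rho} keeps its form. The times $[0,s]$ become the rectangle $[0,e^s-1]\times[0,1]$, whose top right corner has depth $\ell(s)$. Note that $1.9R\omega\le\ell(s)\le3R\omega$ on $\cW$.

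\medskip\noindent{\it Step 1: extreme values of $X$.} Apply Lemma \ref{l:mart} backwards from the segment formed by these corners. For $\theta/2\le\vartheta\le2\theta$ it gives
\begin{equation}\label{e:cornertail}
\P\big(\vartheta\Lambda^+(s)-\psi_\vartheta\ell(s)\ge A\text{ for some }s\in\cW\big)\le e^{-A+o(H)}.
\end{equation}
Taking $\vartheta=\theta/2$ and using $\psi/2-\psi_{\theta/2}\ge\theta^3/64$ gives $p_f^+(t)\le e^{-X/2-H/40+o(H)}$. Taking $\vartheta=2\theta$ gives $p^+_f(t)\le e^{-2X+CH}$. These bounds prove the proposition unless
\begin{equation}\label{e:range}
H/40<X<K_1H,
\end{equation}
where $K_1$ is a constant. We assume \eqref{e:range} from now on. It implies $f(s)+t\ge\ell(s)$.

\medskip\noindent{\it Step 2: passing to a homogeneous process.} Put $U'=\omega\tan u$ and $V'=\omega^{-1}\tan v$. The measure becomes $R^2\sec^2(u-v)\,du\,dv$, and the rectangles become $[0,u(s)]\times[0,u_-]$, where $u_-=\arctan\omega$ and $0\le u(s)-u_-\le Ch\omega$. Let $\cP^0\subset\cP^-$ be homogeneous of intensity $e^{-\chi}R^2$, and define $p^0_f$ from it. We may take $\cP^0$ to be an independent thinning of $\cP^+$ with retention probability $e^{-2\chi}\cos^2(u-v)$. By Taylor expansion,
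\begin{equation}\label{e:taylor}
\ell(s)=R(u(s)+u_-)+O(h^2R\omega)=2R\sqrt{u(s)u_-}+O(h^2R\omega).
\end{equation}

Consider paths from the origin to a corner $P=(u(s),u_-)$, $s\in\cW$, that have weight at least $\ell(s)$ in $\cP^+$. We show that they stay in the tube $|u-v|\le K_2\theta\omega$, for a large constant $K_2$. Suppose such a path has $\max|u-v|\in[w,2w)$, where $w=2^jK_2\theta\omega$; necessarily $w\le2\omega$. By symmetry of the argument, suppose $u-v\ge w$ at a point $Q$ of the path.

In the tube of width $2w$, the process $\cP^+$ is contained in a homogeneous process of intensity $R_w^2=e^\chi R^2\sec^2(2w)$. For that process $S^\pm=R_w(e^{\pm p}u+e^{\mp p}v)$ are potentials, in both directions. Choose $p=w/(4\omega)$. Apply Lemma \ref{l:mart} forwards from the origin with $S^-$, and backwards from the segment of corners with $S^+$. This gives
\[
\theta|\gamma|\le\Xi+\Xi'+\psi\big(S^-(Q)+S^+(P)-S^+(Q)\big)\le\Xi+\Xi'+\psi R_w\Big(u(s)+u_--\frac{w^2}{4\omega}\Big).
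\]
Together with $|\gamma|\ge\ell(s)$ and \eqref{e:taylor}, it implies
\[
\Xi+\Xi'\ge\theta R\Big(\frac{w^2}{4\omega}-C\omega(\theta^2+\chi+w^2)\Big)\ge\frac{4^jK_2^2H}8 .
\]
One of $\Xi,\Xi'$ is at least half of this. Summing over $j$, some path of this kind leaves the tube with probability at most $e^{-3K_1H}$, if $K_2$ is large. By \eqref{e:cornertail}, the event $\Lambda^+(s_+)>K_2R\omega$ satisfies the same bound.

Outside these two events, choose a path witnessing the event in $p_f^+(t)$, as a function of $\cP^+$. The expected number of its points removed by the thinning is at most
\[
CR\omega(\chi+\theta^2\omega^2)\le CI^{-0.29}+CH\omega^2/\theta=o(1/\theta).
\]
By Markov's inequality, for any fixed $\kappa'\in(0,1/4)$,
\begin{equation}\label{e:thin}
p^0_f(t)-\negl\le p_f(t)\le(1+o(1))\,p_f^0(t-\lfloor\kappa'/\theta\rfloor)+e^{-2K_1H}+\negl .
\end{equation}

\medskip\noindent{\it Step 3: the homogeneous process.} Reparametrize $s$ by $m=e^{-\chi}R^2u(s)u_-\in[m_-,m_+]$. Then $p_f^0(t)$ is the probability that $\lambda_1(m)\ge f(m)+t$ for some $m$ in the domain of $f$. Put $d_\pm=2\sqrt{m_\pm}$, $\Psi=\Psi_{m_-}$ and $\Phi=\Phi_{m_+}$.

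The kernel $\mathsf T_{m_-,m_+}(i,j)$ is the Lebesgue measure of the set of paths on $[m_-,m_+]$ that go from $i$ to $j$ by unit upward jumps. Let $G(i,j)\ge0$ be the measure of those paths that are at or above $f$ at some point of its domain. Then
\begin{equation}\label{e:fred}
1-p^0_f(t)=\det(1-\cK)_{\ell^2(\{t,t+1,\dots\})},\qquad\cK(r,r')=\sum_{i,j}\Psi(i+r)G(i,j)\Phi(j+r').
\end{equation}
To see this, it suffices by shifting $f$ to take $t=0$. Write \eqref{e:kernel} as $\boldsymbol\Phi\boldsymbol\Psi-\mathsf T$, and let $\mathsf P$ be the projection on the finite set $\{(m,i):f(m)\le i\le i_0\}$. Since $\mathsf T$ is strictly triangular in time,
\[
\det(1-\mathsf{PKP})=\det\big(1-\boldsymbol\Psi\mathsf P(1+\mathsf{PTP})^{-1}\mathsf P\boldsymbol\Phi\big).
\]
Expand the inverse, and use the relations following \eqref{e:kernel}. The result is the inclusion--exclusion formula for a path to visit this finite set. Now let $i_0\to\infty$; the bounds below justify the limit.

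Let $\bar\Psi$ and $\bar\Phi$ be the bounds on $|\Psi|$ and $|\Phi|$ given by \eqref{e:bes}, with $\alpha=\theta/2$ and $\alpha'=\theta/2-\log(d_+/d_-)$ respectively. Note that $\alpha'=\theta/2-O(h)$. With $\zeta=e^{-\theta/2}/\sqrt{m_-}$, we have $\bar\Psi(i)\propto(e^\theta\zeta)^{-i}$ and $\bar\Phi(j)\propto\zeta^j$. Let $B$ be a Poisson counting process of rate $\zeta$ started at $m_-$. Summing over $j$ and then $i$, and using the identity $d_+\sinh\alpha'+\zeta(m_+-m_-)=d_-\sinh(\theta/2)$, we find
\[
\sum_{i,j}\bar\Psi(i)G(i,j)\bar\Phi(j)\le\frac{C}{\theta^2d_-}\,e^{\psi d_-}\,\E\,e^{\theta\max(B-f)}.
\]
By \eqref{e:taylor}, $\theta f(m)\ge X+\psi d_-+\psi(m-m_-)/\sqrt{m_-}-o(H)$. The process $\exp(\theta B(m)-\psi(m-m_-)/\sqrt{m_-})$ is a martingale with second moment $e^{O(\theta^2hd_-)}=e^{o(H)}$. Doob's inequality therefore gives
\begin{equation}\label{e:env}
\sum_{i,j}\bar\Psi(i)G(i,j)\bar\Phi(j)\le\theta e^{-X+o(H)}.
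\end{equation}
Hence $m_-^{(r'-r)/2}|\cK(r,r')|\le\theta e^{-X+o(H)}e^{-\theta(r+r')/2}$. By Hadamard's inequality and \eqref{e:range}, for $|t|\le2K/\theta$,
\begin{equation}\label{e:trace}
p_f^0(t)=\sum_{r\ge0}\sum_{i,j}\Psi(i+r+t)\,G(i,j)\,\Phi(j+r+t)+O(e^{-2X+o(H)}).
\end{equation}

Call a term of this sum typical if $i+r=d_-\cosh\alpha_1$ and $j+r=d_+\cosh\alpha_2$, where $\alpha_1$ and $\alpha_2$ are within $\kappa'\theta$ of $\theta/2$. For any other term, moving $\alpha$ or $\alpha'$ by $\kappa'\theta/2$ in the appropriate direction improves \eqref{e:bes} by a factor $e^{-c\kappa'^2H}$. By \eqref{e:env}, those terms total at most $e^{-X-cH}$, with $c$ depending on $\kappa'$.

By \eqref{e:debye}, every typical term is nonnegative, and equals $e^{-\theta t+O(\kappa'K)}$ times its value at $t=0$. Thus
\[
p^0_f(t)=e^{-\theta t+O(\kappa'K)}\,\Sigma+O(e^{-X-cH}),
\]
where $\Sigma\ge0$ does not depend on $t$. By \eqref{e:thin} the same holds for $p_f(t)$, up to a negligible error. Taking $\kappa'$ small completes the proof.
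\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ratio}]
Condition on $\cM$ up to time $x=\beta$, and measure heights by $s(x,\cdot)$. Let $\Lambda_0(s)$ be the length of a longest chain of past points at heights at least $s$. Let $\Lambda_1(s)$ be the same for all future points at heights at most $s$.

By Lemma \ref{l:rep}, the empty sites in $[0,s_+]$ are Poisson of rate $1/\delta$. When $j$ of them remain, the next step fills one of them with probability $1-q^j$, and its rank is then a truncated geometric variable. So they are filled in Mallows order, independently of the set of filling times. The inverse of a Mallows permutation is Mallows and has the same LDS. Hence $(\Lambda_1(s))_{s\le s_+}$ has the law of $(\Lambda(s))_{s\le s_+}$, and is independent of the past.

Outside a negligible event there are at most $1/\delta$ of these sites, and each is filled at rate at least $1/4$. They are then all filled by time $x+\beta$ with conditional probability $1-o(1)$, whatever the order. Let $f=k-\Lambda_0$, restricted to the right endpoints of its intervals of constancy in $\cW$. We have shown that
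\[
a(k+t)=(1+o(1))\,\E\,p_f(t)+\negl .
\]
By Lemma \ref{l:couple}, $X\ge A(k)-Y_x-O(I^{0.505})$ outside a negligible event. So Lemma \ref{l:upper}(b) gives
\[
\E\min(1,e^{-X-cH})\le e^{-A(k)-cH+2I^{0.51}},
\]
which is $o(a(k))$ by Lemma \ref{l:lower}. Now take expectations in Proposition \ref{p:corner}, whose left side is bounded, and let $\kappa\to0$.
\end{proof}

\section{Poisson Approximation and the Gumbel Law for the Length of the LDS}\label{s:gumbel}
Put $\nu(k)=a(k)/h$ and $T=n\delta$. Call a chain {\bf short} if its time span is at most $\beta/2$. We first show that $\nu(k)$ is the rate at which chains of length $k$ occur.

\begin{lemma}\label{l:rate}
Uniformly in central $k$:
\begin{enumerate}
\item[(a)] $\P(\Lambda(\beta^2)\ge k)\ge(1-o(1))\beta^2\nu(k)$.
\item[(b)] A time interval of length $b_0\in[\beta,\beta^2]$ contains a short chain of length $k$ with probability at most $(1+o(1))b_0\nu(k)$.
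\end{enumerate}
\end{lemma}
\begin{proof}
By Lemmas \ref{l:upper}(c) and \ref{l:lower}, a given $x$ is irregular with probability $o(a(k))$.

For (a), take $b=\beta^2$ and a grid of times in $[\beta,b-\beta]$ with spacing $h+10\Delta$. By Lemma \ref{l:couple}, each event $B_x(k)\cap\hat B_x$ has probability $(1-o(1))a(k)$. By Lemma \ref{l:pair} and \eqref{e:scales}, its intersections with the other events of this form have total probability at most $(b/h)e^{-(2-o(1))I}=o(a(k))$. Apply Bonferroni's inequality.

For (b), let the interval be $[2\beta,2\beta+b_0]$ and take $b=b_0+4\beta$. Suppose it contains a short chain of length $k$, lying on a route $\gamma$ as in Section \ref{s:upper}. Consider the times $x$ for which
\[
\eta(\gamma)\in[x-\xi+2\Delta,\ x-\xi+h-2\Delta].
\]
They form an interval of length $h-4\Delta$, inside a deterministic interval of length $b_0+3$. Outside a negligible event, each such $x$ either is irregular or satisfies $B_x(k)$. Integrating over $x$ bounds the probability by $(1+o(1))(b_0+3)a(k)/(h-4\Delta)$.
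\end{proof}

We have $\log(T/\theta)=I+O(\log I)$. So Lemmas \ref{l:lower}, \ref{l:rate}(a) and \ref{l:upper}(a) give
\begin{equation}\label{e:Tnu}
\log(T\nu(k))=-\theta(k-k_*)+O(I^{0.51})\qquad\text{for central }k .
\end{equation}

To exclude long chains we use an elementary fact. Every decreasing subsequence of a permutation has a {\bf crossing index} $t\ge0$: its terms at positions at most $t$ have values above $t$, and its other terms have values at most $t+1$. Indeed, let $t+1$ be the smaller of the value of the last term above the diagonal and the position of the first term not above it, ignoring whichever does not exist.

\begin{lemma}\label{l:long}
Suppose $k$ is central and $T\nu(k)\asymp1$. With probability $1-o(1)$, every chain of length $k$ among the first $n$ points is short.
\end{lemma}
\begin{proof}
Let $l=\lfloor\beta/(10\delta)\rfloor$. Outside a negligible event, any $2l$ consecutive times $x_i$ with $i\le n$ span at most $\beta/2$.

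Let $F_t=\#\{i>t:\Pi_n(i)\le t\}$. The set $\Pi_n([t])$ corresponds to a partition in a $t\times(n-t)$ box, weighted by $q$ to the power of its size, and $F_t$ is the side of its Durfee square. Hence
\[
\P(F_t=j)\le q^{j^2}\prod_{i\ge1}(1-q^i)^{-2}\le e^{-\delta j^2+4/\delta}.
\]
So outside a negligible event, $F_t\le l/3$ for all $t$.

Let $O_t=(t-l,t+l]\cap[n]$. Let $N_t^+$ count the entries after $O_t$ that are smaller than at least $l/2$ entries of $O_t$. Let $N^-_t$ count the entries before $O_t$ that are larger than at least $l/2$ entries of $O_t$. If $F_t\le l/3$, a subsequence with crossing index $t$ has at most $N_t^-+N_t^+$ terms outside $O_t$.

Condition on the relative order within $O_t$, and reveal the later entries one at a time. A new entry is smaller than at least $r$ of the revealed entries with probability at most $q^r$. Each entry not counted in $N_t^+$ raises by one the value of $r$ needed for an entry to be counted. So at any stage, the chance that another counted entry appears is at most $\varrho=q^{l/2}/\delta$. The same argument then applies to the earlier entries. Conditionally, therefore, $\P(N^-_t+N^+_t\ge j)\le(j+1)\varrho^j$.

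Next, for all $j\ge1$,
\[
\P(\Ld_{2l}\ge k-j)\le C^j\beta\nu(k)+\negl .
\]
By \eqref{e:Tnu}, $|k-k_*|\le CI^{0.51}/\theta$. For $j\le I^{0.52}/(2\theta)$ the bound thus follows from Lemma \ref{l:rate}(b) and Proposition \ref{p:ratio} with $t=-1$. For larger $j$ it follows from Lemmas \ref{l:upper}(a) and \ref{l:lower}.

Summing over $t$ and $j$, some chain of length $k$ leaves its window $O_t$ with probability at most $C\beta\varrho\,\delta^{-1}T\nu(k)+\negl$. This tends to $0$ because $\varrho\le\delta^{-1}e^{-c\log^2D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gumbel}]
Let $k$ be as in Lemma \ref{l:long}. With probability $1-o(1)$ we have $T_-\le x_n\le T_+$, where $T_\pm=T(1\pm n^{-1/3})$. Divide time into independent blocks of length $\beta^2$. Lemma \ref{l:rate}(a) gives $\P(\Ld_n<k)\le e^{-T\nu(k)}+o(1)$.

A short chain lies either inside a block or inside an interval of length $\beta$ centered at a block boundary. By Lemma \ref{l:rate}(b), the second case occurs before time $T_+$ with probability $O(T\nu(k)/\beta)=o(1)$. With probability at least $e^{-T\nu(k)}-o(1)$, no block contains a short chain of length $k$. By Lemma \ref{l:long} we conclude that
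\[
\P(\Ld_n<k)=e^{-T\nu(k)}+o(1).
\]

Let $k_0$ be the largest central integer with $T\nu(k_0)\ge1$. By \eqref{e:Tnu} it exists and $k_0=k_*+O(I^{0.51}/\theta)$. By Proposition \ref{p:ratio}, $T\nu(k_0)\le C$. Put $m_n=k_0+\theta^{-1}\log(T\nu(k_0))$. For every fixed $K$, Proposition \ref{p:ratio} gives $T\nu(k)=(1+o(1))e^{-\theta(k-m_n)}$ uniformly for $|k-k_0|\le K/\theta$. This proves the claimed approximation for those $k$. Since $K$ is arbitrary, monotonicity extends it to all $k$.
\end{proof}

\section{Law of Large Numbers and Two-Point Concentration}\label{s:sparse}
We now assume only that $q\ge\varepsilon$ and $n\delta\to\infty$. Let $F(k)=\cI_D(k)+\frac12k^2\log q^{-1}$.

When $\delta\log^2n\to\infty$, put $n_0=\lceil\log^4n\rceil$ and $p(k)=\P(\Ld_{n_0}\ge k)$. By \cite[Theorem 1.1]{BP}, $\P(|\Pi_n(i)-i|\ge t)\le2q^t$. So with probability $1-o(1)$ no inversion spans more than $n_0/2$ positions. Disjoint intervals of positions induce independent Mallows permutations, and hence
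\begin{equation}\label{e:blocks}
1-(1-p(k))^{\lfloor n/n_0\rfloor}\le\P(\Ld_n\ge k)\le3(n/n_0)\,p(k)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lln}]
Passing to subsequences, assume that $\delta\log^2n$ has a limit in $[0,\infty]$. If the limit is finite and positive, then $k_n\sim k_*$ and Theorem \ref{t:gumbel} applies.

If the limit is $0$, then $k_n\sim D$. For the upper bound, use monotonicity in $n$ and apply Theorem \ref{t:gumbel} with $\max(n,\lceil\delta^{-2}\rceil)$ in place of $n$. For the lower bound, \cite[Theorem 1.1]{MS} shows that the first $\lfloor b/\delta\rfloor$ entries have an LDS of length $(1+o(1))\,2\delta^{-1/2}\arcsin\sqrt{1-e^{-b}}$ in probability. Let $b\to\infty$.

If the limit is infinite, then $\delta k_n^2\to\infty$. Let $k\asymp k_n$. By \cite[Theorem 1.7]{BP},
\[
p(k)\le n_0^8\Big(\frac{C}{\delta k^2}\Big)^k\quad(k\le3/\delta),\qquad p(k)\le n_0^8(C\delta)^kq^{\binom k2}\quad(k>3/\delta).
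\]
The same theorem bounds $\P(\Ld_n<k)$ by $(1-(c/(\delta k^2))^k)^{\lfloor n\delta/4\rfloor}$ when $k\le1/\delta$, and by $(1-\delta^kq^{\binom k2})^{\lfloor n/k\rfloor}$ in general.

Now $F(k)\sim k\log(\delta k^2)+\frac12k^2\log q^{-1}$. For $k\le3/\delta$ the second term is $O(k)=o(F(k))$. For $k\ge1/\delta$ we have $k\log(k\delta)=o(F(k))$. Also $n_0$, $k$ and $1/\delta$ are $n^{o(1)}$. With \eqref{e:blocks} this gives
\[
\P(\Ld_n\ge k)\le n^{1+o(1)}e^{-F(k)}+o(1),\qquad\P(\Ld_n<k)\le\exp\big(-n^{1+o(1)}e^{-F(k)}\big).
\]
Since $F$ is convex and $F(D)=O(1)$, for fixed $\kappa\in(0,1)$ we have $F((1+\kappa)k_n)\ge(1+\kappa)\log n-O(1)$ and $F((1-\kappa)k_n)\le(1-\kappa)\log n+O(1)$. The theorem follows.
\end{proof}

Theorem \ref{t:two} rests on a ratio estimate, which we prove by deleting one point.

\begin{lemma}\label{l:delete}
Suppose $\delta\log^2n\to\infty$. For all integers $k_0\ge k_n/2$ we have $p(k_0)\le C(\delta k_n^2)^{-1}p(k_0-1)$.
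\end{lemma}
\begin{proof}
Write $w(\pi)$ for the Mallows probability of $\pi$. An entry at position $i$ with value $v$ belongs to at least $|i-v|$ inversions. So if $\pi'$ is obtained from $\pi\in\mathcal S_{n_0}$ by deleting $r\le n_0/2$ entries $(i_a,v_a)$, then
\begin{equation}\label{e:delete}
w(\pi)\le(2\delta)^r\,q^{\sum_a|i_a-v_a|/2}\,w(\pi').
\end{equation}
On a decreasing subsequence with crossing index $t$ we have $|i-v|\ge|i-t|+|v-t|-2$. Also $\sum_iq^{|i-t|/2}\le C/\delta$.

Let $r=\lceil k_n/200\rceil$. Call $\pi$ bad if it has disjoint decreasing subsequences of lengths $k_0$ and $r$. Delete the second one, and sum \eqref{e:delete} over $t$ and over its sets of positions and values. This gives
\[
\P(\text{bad})\le(n_0+1)\frac{(C\delta)^r(C/\delta)^{2r}}{r!^2}\,p(k_0)\le\tfrac12p(k_0),
\]
because $\delta r^2\to\infty$ and $r\ge c\sqrt{\log n}$.

Suppose now that $\pi$ is not bad and has an LDS $\gamma_1,\dots,\gamma_k$ with $k\ge k_0$. For $0\le a<b\le k+1$, a {\bf detour} over $(a,b)$ is a decreasing subsequence that avoids $\gamma$, fits between $\gamma_a$ and $\gamma_b$, and has at least $\max(1,b-a-2)$ terms. The indices $0$ and $k+1$ impose no constraint. A detour has at least $(b-a)/3$ terms, and detours over disjoint intervals can be concatenated. Any finite family of intervals has a disjoint subfamily covering half of its union. Since $\pi$ is not bad, intervals with detours therefore cover at most $6r$ indices.

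Let $1<j<k$ be an uncovered index, and delete $\gamma_j$ to obtain $\pi'$. Take a decreasing subsequence of $\pi'$ of length at least $k-1$. Between two successive terms $\gamma_a,\gamma_b$ that it shares with $\gamma$, it has at most $b-a-1$ terms, and hence at least $b-a-2$. The stretch with $a<j<b$ is not a detour, so it is empty, with $a=j-1$ and $b=j+1$. Thus $\pi'$ has LDS length $k-1$, and $\gamma_{j-1},\gamma_{j+1}$ are consecutive in every LDS of $\pi'$.

Let $\mu_j$ be the sum of $q^{|i-v|/2}$ over the open rectangle spanned by $\gamma_{j-1}$ and $\gamma_{j+1}$. This is the set of ways to insert an entry between these two terms of $\pi'$. Let $t$ be the crossing index of $\gamma$. For all but two $j$ we have $\mu_j\le CA_jB_j$, where $A_j$ and $B_j$ are the sums of $q^{|\,\cdot\,-t|/2}$ over the two sides of the rectangle. Since $\sum_j(A_j+B_j)\le C/\delta$, at least $k/2$ uncovered indices have $\mu_j\le C/(\delta k)^2$.

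Count the pairs $(\pi,j)$ with such an index $j$. Given $\pi'$, the deleted entry lies in one of at most $k$ gaps of a fixed LDS of $\pi'$, and that gap has $\mu\le C/(\delta k)^2$. By \eqref{e:delete},
\[
\frac k2\,\P(\Ld_{n_0}=k,\text{ not bad})\le2\delta\cdot k\cdot\frac{C}{(\delta k)^2}\,\P(\Ld_{n_0-1}=k-1).
\]
Divide by $k/2$ and sum over $k\ge k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $\varrho=C/(\delta k_n^2)$ be the factor in Lemma \ref{l:delete}; it tends to $0$. Let $m_n$ be the largest integer $k\ge k_n/2$ with $(n/n_0)p(k)\ge\varrho^{-1/2}$, or $\lceil k_n/2\rceil$ if there is none. Then $\P(\Ld_n\ge m_n)\to1$, by \eqref{e:blocks} in the first case and by Theorem \ref{t:lln} in the second. On the other hand,
\[
(n/n_0)\,p(m_n+2)\le\varrho\,(n/n_0)\,p(m_n+1)\le\varrho^{1/2}.
\]
So \eqref{e:blocks} gives $\P(\Ld_n\ge m_n+2)\to0$.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{s:open}
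The following points are not settled by our results.
\begin{enumerate}
\item The scale $\theta$ in Theorem \ref{t:gumbel} is explicit, but the center $m_n$ is located only to within $I^{0.51}/\theta$. Is there an explicit formula for $m_n$ with error $o(1/\theta)$?
\item When $n(1-q)\to\infty$ but $n(1-q)=n^{o(1)}$, we prove only the law of large numbers. We expect a Gumbel limit there too. At the lower end of this range the geodesics are cut off by the ends of the permutation, so the normalization should change.
\item Theorem \ref{t:gumbel} concerns convergence in distribution. When $\theta\to0$, is it true that ${\rm Var}(\Ld_n)\sim\pi^2/(6\theta^2)$?
\end{enumerate}

\end{document}
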